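\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.2in]{geometry}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\Ksep{K^\mathrm{sep}}
\def\arith{\mathrm{arith}}
\def\geom{\mathrm{geom}}
\def\Aut{\mathrm{Aut}}
\def\Gal{\mathrm{Gal}}
\def\ch{\mathrm{char}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Interlacing and Minkowski dimension]{Interlacing and the Minkowski dimension \\ of profinite iterated monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Arithmetic dynamics, iterated monodromy groups, Minkowski dimension, rooted tree automorphisms. 2020 Mathematics Subject Classification: 37P05 11R32 20E08}

\begin{document}

\begin{abstract}
Leung and Petsche proved that the arithmetic and geometric profinite iterated monodromy groups of a rational map have Minkowski dimensions, that the two dimensions agree, and that their value is less than $1$ unless both groups are the full automorphism group of the tree.  We obtain all three statements at once from a single commutator, which shows that the normalized growth rates of the two groups interlace to form one non-increasing sequence.  We also give a short proof of their theorem that abelian groups of tree automorphisms have dimension zero.
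\end{abstract}

\maketitle

\section{Introduction}\label{IntroSect}

Let $K$ be a field and let $f:\PP^1\to\PP^1$ be a rational map over $K$ of degree $d\geq2$, where $\ch(K)=0$ or $\ch(K)>d$.  Fix an indeterminate $t$ and an algebraic closure $\Omega$ of $K(t)$, and write $\Ksep$ for the separable closure of $K$ in $\Omega$.

Every $\beta\in\Omega$ which is transcendental over $K$ has exactly $d$ preimages under $f$, and these are again transcendental elements of $\Omega$.  The sets
\[
L_n=f^{-n}(t) \hskip1cm (n\geq0)
\]
are therefore the levels of a complete $d$-ary rooted tree $T_{f,t}$, in which $f$ sends each non-root vertex to its parent.  A field automorphism of $\Omega$ fixing $K(t)$ commutes with $f$, so it acts on this tree.  The {\em arithmetic} and {\em geometric profinite iterated monodromy groups} of $f$ are
\begin{equation*}
\begin{split}
G_f^\arith & =\text{the image of }\Aut(\Omega/K(t))\text{ in }\Aut(T_{f,t}), \\
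G_f^\geom & =\text{the image of }\Aut(\Omega/\Ksep(t))\text{ in }\Aut(T_{f,t}).
\end{split}
\end{equation*}
Equivalently, they are the Galois groups of the extensions of $K(t)$ and of $\Ksep(t)$ generated by all of the $L_n$.  Both are closed in $\Aut(T_{f,t})$, and $G_f^\geom\subseteq G_f^\arith$.

Given a group $G$ of automorphisms of a $d$-ary rooted tree, let $r_n(G)$ be the finite group it induces on levels $0$ through $n$.  The {\em Minkowski dimension} of $G$ is
\begin{equation}\label{DimDef}
\dim(G)=\lim_{n\to+\infty}\frac{\log|r_n(G)|}{(1+d+\dots+d^{n-1})\log(d!)},
\end{equation}
provided that the limit exists.  This is the dimension studied by Leung-Petsche \cite{LP}; its description by coverings is recalled in $\S$\ref{TreeSect}.  Pink \cite{Pink1,Pink2} determined $G_f^\geom$ and $G_f^\arith$ for many quadratic maps.  For arbitrary $f$, the main results of \cite{LP} on these groups are the following.

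\begin{thm}[\cite{LP} Thm.~1]\label{MainThm}
For every $f$ as above, the limit (\ref{DimDef}) exists for both $G_f^\geom$ and $G_f^\arith$, and $\dim(G_f^\geom)=\dim(G_f^\arith)$.
\end{thm}

\begin{thm}[\cite{LP} Thm.~2]\label{DichotomyThm}
The common dimension in Theorem \ref{MainThm} equals $1$ if $G_f^\geom=G_f^\arith=\Aut(T_{f,t})$, and is less than $1$ otherwise.
\end{thm}

The purpose of this note is to give a simpler proof of these two theorems.  Measure the growth of $G$ from level $n$ to level $n+1$ by
\begin{equation}\label{DeltaDef}
\delta_n(G)=\frac{\log\big(|r_{n+1}(G)|/|r_n(G)|\big)}{d^n\log(d!)}.
\end{equation}
The quotient in (\ref{DimDef}) is a weighted average of these numbers, so both theorems can be read off from the next one.

\begin{thm}\label{InterlacingThm}
For every $f$ as above,
\[
1\geq\delta_0(G_f^\arith)\geq\delta_0(G_f^\geom)\geq\delta_1(G_f^\arith)\geq\delta_1(G_f^\geom)\geq\delta_2(G_f^\arith)\geq\dots\geq0.
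\]
\end{thm}

The only inequality here which is not immediate is $\delta_n(G_f^\geom)\geq\delta_{n+1}(G_f^\arith)$.  It is proved in Lemma \ref{KeyLemma} by writing down one commutator.  The only field theory needed is that an isomorphism of fields extends to their algebraic closures.

We know of two earlier routes to Theorems \ref{MainThm} and \ref{DichotomyThm}.  In \cite{LP} $\S$6, a specialization argument bounds the degree of the extension from level $n$ to level $n+m$, and passing to the limit first in $n$ and then in $m$ gives existence.  Equality is a second argument.  It introduces the field of constants at level $m$, compares degrees over that field and over $\Ksep$, uses the invariance of dimension under finite base extension, and lets $m\to+\infty$ again.  The other route is through work of Fari\~na-Asategui on self-similar groups.  He showed that a closed self-similar group has a dimension, which is $1$ only for the full group (\cite{FA1} Thm.~B, Prop.~1.1 and $\S$3).  Equality then follows from his theorem on normal subgroups (\cite{FA2} Thm.~C), whose proof rests on dimension estimates for rigid stabilizers and for commutator subgroups.  Our proof uses no specialization, constant fields, base extension or structure theory, and it involves one limit of one monotone sequence.

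The ingredients do have precedents.  That $\delta_n(G)$ is non-increasing for a single self-similar group $G$ is the non-negativity, used in \cite{FA1}, of the series of obstructions of Petschick-Rajeev \cite{PR}.  Expressing self-similarity through field isomorphisms $t\mapsto\beta$ is standard; see Adams-Hyde \cite{AH} $\S$3.  Our commutator is a form of the fact that the sections of an element of $G_f^\arith$ lie in a single coset of $G_f^\geom$, which Fari\~na-Asategui \cite{FA4} established, extending a construction of Radi, in order to decide when the constant field is finite in the branch case.  What we have not found elsewhere is the comparison of one group with the other at the next level.  It is this comparison which removes the need for a separate proof of equality.

The numbers $\delta_n(G)$ also give a quick proof of the main group-theoretic result of \cite{LP}, in which the tree need not be complete.

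\begin{thm}[\cite{LP} Thm.~5]\label{AbelianThm}
Every abelian group $G$ of automorphisms of an infinite $d$-ary rooted tree satisfies $\sum_{n\geq0}\delta_n(G)\leq d$, and hence $\dim(G)=0$.
\end{thm}

The vanishing is due to Ab\'ert-Vir\'ag \cite{AV} for $p$-adic automorphisms, and Fari\~na-Asategui \cite{FA2,FA3} has treated much larger classes of groups.  The idea of counting the orbits which fail to split completely is that of \cite{AV} Lemmas 8.1 and 8.2, and it is also used in \cite{LP}.  Counting one level at a time replaces the induction over quotient trees by a telescoping sum.

After one elementary lemma in $\S$\ref{TreeSect}, we prove Theorem \ref{AbelianThm} in $\S$\ref{AbelianSect} and Theorems \ref{MainThm}, \ref{DichotomyThm} and \ref{InterlacingThm} in $\S$\ref{IMGSect}.  These last two sections are independent of each other.


\section{Level kernels of tree automorphism groups}\label{TreeSect}

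Let $T$ be an {\em infinite $d$-ary rooted tree}, meaning that the number of children of each vertex is between $1$ and $d$.  It is {\em complete} if this number is always $d$.  Write $L_n$ for its $n$-th level, and let $G$ be a subgroup of $\Aut(T)$.

In the usual metric on $\Aut(T)$, two automorphisms are within distance
\[
\epsilon_n=d!^{-(1+d+\dots+d^{n-1})}
\]
when they agree through level $n$.  It takes exactly $|r_n(G)|$ closed balls of radius $\epsilon_n$ to cover $G$, so (\ref{DimDef}) is the limit of $\log(\text{covering number})/\log(1/\text{radius})$.  As in \cite{LP} Prop.~7, the radius runs through the values $\epsilon_n$.

Define the {\em level kernel}
\[
N_n(G)=\ker\big(r_{n+1}(G)\to r_n(G)\big), \hskip1cm\text{so that}\hskip1cm \delta_n(G)=\frac{\log|N_n(G)|}{d^n\log(d!)}.
\]
An automorphism which fixes $L_n$ pointwise also fixes all earlier levels.  We may thus regard $N_n(G)$ as the group of permutations of $L_{n+1}$ induced by those elements of $G$ which fix $L_n$ pointwise.  Such a permutation rearranges the children of each of the at most $d^n$ vertices in $L_n$, and therefore
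\begin{equation}\label{TrivialBounds}
0\leq\delta_n(H)\leq\delta_n(G)\leq1 \hskip1cm\text{for every subgroup }H\subseteq G.
\end{equation}
If $T$ is complete then every such rearrangement occurs in $\Aut(T)$, so $\delta_n(\Aut(T))=1$.

\begin{lem}\label{AverageLemma}
Let $G$ be a subgroup of $\Aut(T)$.
\begin{itemize}
\item[{\bf (a)}] If $\delta_n(G)\to\delta$ as $n\to+\infty$, then $\dim(G)$ exists and equals $\delta$.
\item[{\bf (b)}] If $G$ is closed and $\delta_n(G)=1$ for all $n\geq0$, then $G=\Aut(T)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $|r_n(G)|=\prod_{k<n}|N_k(G)|$, the quotient in (\ref{DimDef}) is the weighted average
\[
\frac{\delta_0(G)+d\,\delta_1(G)+\dots+d^{n-1}\delta_{n-1}(G)}{1+d+\dots+d^{n-1}}.
\]
The weight of each fixed term tends to zero as $n\to+\infty$, which gives {\bf (a)}.  In {\bf (b)}, the same product formula and (\ref{TrivialBounds}) give $r_n(G)=r_n(\Aut(T))$ for all $n$, so $G$ is dense as well as closed.
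\end{proof}


\section{Abelian groups of tree automorphisms}\label{AbelianSect}

\begin{proof}[Proof of Theorem \ref{AbelianThm}]
Let $o_n$ be the number of $G$-orbits in $L_n$.  Fix $n$, choose representatives $v_1,\dots,v_{o_n}$ of these orbits, and let $c_i\leq d$ be the number of $G$-orbits which contain a child of $v_i$.  Each orbit in $L_{n+1}$ contains a child of exactly one $v_i$, so $o_{n+1}=\sum_ic_i$.

As $G$ is abelian, the value of $\sigma\in G$ at a vertex $w$ determines it on the whole orbit of $w$, by $\sigma(\tau w)=\tau(\sigma w)$.  An element of $N_n(G)$ is therefore determined by how it permutes the children of the $v_i$.  If $c_i=d$, the children of $v_i$ lie in distinct orbits and must all be fixed.  If $c_i<d$, they can be permuted in at most $d!$ ways.  Hence
\[
|N_n(G)|\leq\prod_i d!^{\,d-c_i}=d!^{\,do_n-o_{n+1}}, \hskip1cm\text{that is,}\hskip1cm \delta_n(G)\leq d\Big(\frac{o_n}{d^n}-\frac{o_{n+1}}{d^{n+1}}\Big).
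\]
Summing over $n$ gives $\sum_n\delta_n(G)\leq do_0=d$.  In particular $\delta_n(G)\to0$, and $\dim(G)=0$ by Lemma \ref{AverageLemma}.
\end{proof}


\section{The arithmetic and geometric groups}\label{IMGSect}

We return to the tree $T_{f,t}$, whose levels $L_n=f^{-n}(t)$ are subsets of $\Omega$.  Automorphisms of $\Omega$ are composed from right to left.

\begin{lem}\label{KeyLemma}
For every $n\geq0$ we have $|N_{n+1}(G_f^\arith)|\leq|N_n(G_f^\geom)|^d$.
\end{lem}

\begin{proof}
Write $L_1=\{\beta_1,\dots,\beta_d\}$.  Each $\beta_i$ is transcendental over $\Ksep$, and $\Omega$ is an algebraic closure of $\Ksep(\beta_i)$ because $t=f(\beta_i)$.  So there is an automorphism $\varphi_i$ of $\Omega$ which fixes $\Ksep$ pointwise and sends $t$ to $\beta_i$.  It commutes with $f$, so $\varphi_i(L_k)=f^{-k}(\beta_i)$, and
\begin{equation}\label{Branches}
L_{k+1}=\varphi_1(L_k)\cup\dots\cup\varphi_d(L_k) \hskip1cm (k\geq0).
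\end{equation}

Take an element of $N_{n+1}(G_f^\arith)$.  It is the restriction to $L_{n+2}$ of some $\sigma\in\Aut(\Omega/K(t))$ which fixes $L_0,\dots,L_{n+1}$ pointwise.  Consider the commutators
\[
\tau_i=\varphi_i^{-1}\sigma\varphi_i\sigma^{-1} \hskip1cm (1\leq i\leq d).
\]
Each $\tau_i$ fixes $\Ksep$ pointwise, because $\varphi_i$ does and $\sigma(\Ksep)=\Ksep$.  Since $\sigma^{-1}$ fixes $L_0,\dots,L_{n+1}$ pointwise, we also have
\begin{equation}\label{Recover}
\varphi_i(\tau_i(x))=\sigma(\varphi_i(x)) \hskip1cm\text{for }x\in L_k,\ 0\leq k\leq n+1.
\end{equation}

For $k\leq n$, the point $\varphi_i(x)\in L_{k+1}$ is fixed by $\sigma$, and (\ref{Recover}) says that $\tau_i(x)=x$.  Thus $\tau_i$ fixes $t$ and fixes $L_n$ pointwise.  So $\tau_i\in\Aut(\Omega/\Ksep(t))$, and its restriction to $L_{n+1}$ belongs to $N_n(G_f^\geom)$.

For $k=n+1$, (\ref{Recover}) and (\ref{Branches}) say that these $d$ restrictions determine $\sigma$ on $L_{n+2}$.  There are at most $|N_n(G_f^\geom)|^d$ possibilities for them.
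\end{proof}

\begin{proof}[Proof of Theorem \ref{InterlacingThm}]
Taking logarithms in Lemma \ref{KeyLemma} and dividing by $d^{n+1}\log(d!)$ gives $\delta_{n+1}(G_f^\arith)\leq\delta_n(G_f^\geom)$.  The other inequalities are (\ref{TrivialBounds}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{MainThm} and \ref{DichotomyThm}]
The non-increasing sequence of Theorem \ref{InterlacingThm} has a limit $\delta\in[0,1]$.  Its subsequences $\delta_n(G_f^\arith)$ and $\delta_n(G_f^\geom)$ have the same limit, so by Lemma \ref{AverageLemma} {\bf (a)} both dimensions exist and equal $\delta$.

We have $\delta=1$ if and only if every term of the sequence is $1$.  By Lemma \ref{AverageLemma} {\bf (b)} and the equality $\delta_n(\Aut(T_{f,t}))=1$, this happens if and only if both groups are $\Aut(T_{f,t})$.
\end{proof}

Although fields of constants played no part in the proof, the interlacing bounds their growth.

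\begin{cor}\label{ConstantsCor}
Let $F_n=\Ksep\cap K(f^{-n}(t))$.  Then
\[
\sum_{n\geq0}\frac{\log[F_{n+1}:F_n]}{d^n}\leq\big(1-\dim(G_f^\geom)\big)\log(d!).
\]
\end{cor}

\begin{proof}
By Galois theory $[F_n:K]=|r_n(G_f^\arith)|/|r_n(G_f^\geom)|$.  By (\ref{DeltaDef}), the $n$-th term of the sum is therefore $\big(\delta_n(G_f^\arith)-\delta_n(G_f^\geom)\big)\log(d!)$.  The differences in parentheses are alternate gaps in a sequence which decreases from at most $1$ to $\dim(G_f^\geom)$.
\end{proof}

Neither Lemma \ref{KeyLemma} nor Corollary \ref{ConstantsCor} can be improved in general.  For $f(x)=x^2$ over $\QQ$ and $n\geq1$, the field generated by $L_n$ is $\QQ(\zeta_{2^n},t^{1/2^n})$, so $|r_n(G_f^\geom)|=2^n$ and $|r_n(G_f^\arith)|=2^{2n-1}$.  Thus $|N_n(G_f^\geom)|=2$ and $|N_{n+1}(G_f^\arith)|=4$ for all $n\geq0$, and equality holds in both statements.


\end{document}
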